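# When is a ratio of gamma functions completely monotone?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Karp–Sitnik inequalities for ${}_{q+1}F_q$ rest on the nonnegativity of the Meijer function $G^{q,0}_{q,q}$. The region of parameters where it is nonnegative has been known only for $q\le2$. We determine this region for every $q$, up to a logarithmic shift of one parameter, by one elementary inequality. The strict form of the inequality characterizes exactly the rays that meet the region. For large $q$ the logarithm is necessary, and for every $q\ge3$ the region has no exact closed-form description. We also give a simple sufficient condition that goes beyond infinite divisibility, answering a question of Kadankova, Simon and Wang.

## 1. Introduction

For $a,b\in\mathbb R^q$, labelled so that $a_1=\min_j a_j$, put
$$M(s)=\prod_{j=1}^q\frac{\Gamma(s+a_j)}{\Gamma(s+b_j)},\qquad \psi=\sum_j(b_j-a_j),\qquad v(y)=\sum_j(e^{-a_jy}-e^{-b_jy}).$$
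If $\psi>0$, then
$$M(s)=\int_0^1t^{s-1}G(t)\,dt\qquad(\Re s>-a_1),\tag{1}$$
where $G$ is Meijer's function $G^{q,0}_{q,q}$ and the integral converges absolutely [KP1, §2]. For positive parameters this gives
$${}_{q+1}F_q(\nu,a;b;-x)=\frac1{M(0)}\int_0^1\frac{G(t)}{(1+tx)^\nu}\,\frac{dt}t.\tag{2}$$
We study the set
$$\mathcal P_q=\{(a,b):\ \psi>0,\ G\ge0\text{ on }(0,1)\}.$$
It is invariant under adding one constant to all parameters. For $\psi>0$, membership means that $M$ is completely monotone (CM) on $(-a_1,\infty)$.

Karp and Sitnik [KS] proved $G\ge0$ when $b_j>a_j$ for all $j$. From this they derived their monotonicity theorem and their inequalities. They asked how far the restrictions can be relaxed (their Open Problems 1 and 2). Proposition 5 below shows that, for $\psi>0$, the range of validity of their monotonicity theorem is exactly $\mathcal P_q$. Describing $\mathcal P_q$ is also the compactly supported, absolutely continuous case of the existence problem for Dufresne laws, a basic class of laws with moments of Gamma type [CL, D, J, KSW].

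### Previous results

- The condition $a_1\le\min b_j$ is necessary. Together with $\psi>0$ it is sufficient for $q\le2$, but not for $q=3$. See [CL, D] and the account in [KSW, §1.2].
- Using a theorem of Alzer [A], Karp and Prilepkina [KP1] showed that weak supermajorization is sufficient.
- The best general sufficient condition that I know of is $v\ge0$ on $(0,\infty)$, due to Grinshpan and Ismail [GI] and Karp and Prilepkina [KP2]. It is equivalent to infinite divisibility of the measure $G(e^{-y})\,dy$.
- Kadankova, Simon and Wang [KSW, §1.2] asked whether $v\ge0$ is also necessary.

### New results

For $\sigma>-a_1$ define the elementary functions
$$\Theta(\sigma,\tau)=\sum_{j=1}^q\Big(\arctan\frac{\tau}{\sigma+a_j}-\arctan\frac{\tau}{\sigma+b_j}\Big),\qquad D(\sigma,\tau)=\int_0^\tau\Theta(\sigma,t)\,dt.$$
We say that $(a,b)$ satisfies the **ridge condition** if
$$a_1\le\min_j b_j\quad\text{and}\quad D(\sigma,\tau)\ge0\ \text{ for all }\sigma>-a_1,\ \tau>0.\tag{R}$$
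The condition is **strict** if $D>0$ there. Both versions are invariant under the dilations $(a,b)\mapsto(Na,Nb)$, $N>0$. Write $e_1=(1,0,\dots,0)$ and $B=\sum_j|b_j-a_j|$.

**Theorem 1.**

(a) Every pair in $\mathcal P_q$ satisfies the strict ridge condition.

(b) If $(a,b)$ satisfies (R), then $(a-Ce_1,b)\in\mathcal P_q$ for all
$$C\ge2\cdot10^7q^2\log(2+B).$$

(c) The order $\log B$ is optimal. There are $q_0$ and $c>0$ such that, for every $q\ge q_0$, some pairs with arbitrarily large $B$ satisfy (R), while $(a-Ce_1,b)\notin\mathcal P_q$ for $0\le C\le c\log B$.

**Theorem 2.** Let $\psi>0$, and suppose that common entries of $a$ and $b$ have been cancelled. The following are equivalent:

1. $(a,b)$ satisfies the strict ridge condition;
2. $(Na,Nb)\in\mathcal P_q$ for some $N>0$;
3. $(Na,Nb)\in\mathcal P_q$ for all sufficiently large real $N$.

Theorem 1 leaves a layer of logarithmic width undecided. No closed-form criterion can decide it.

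**Theorem 3.** For $q\ge3$, the set $\mathcal P_q$ is not definable in any o-minimal expansion of the real field. In particular, it cannot be described by a finite formula built from real constants, arithmetic operations, inequalities, $\exp$, $\log$, $\arctan$, $\Gamma|_{(0,\infty)}$, logical connectives and quantifiers over real variables.

Here o-minimal means that every definable subset of $\mathbb R$ is a finite union of points and intervals. The second sentence follows from the first because the listed functions are definable in one o-minimal structure [DS]. Majorization, the condition $v\ge0$, and (R) are all formulas of this kind.

The constant in Theorem 1(b) is not optimized. Under a stronger hypothesis, in one variable only, a shift by $2$ suffices for all $q$.

**Theorem 4.** Suppose that $a_1\le\min b_j$ and $\Theta(-a_1,\tau)\ge0$ for all $\tau>0$, where $\arctan(\tau/0)=\pi/2$. Then $(a-2e_1,b)\in\mathcal P_q$.

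In particular, the pair $a=(1,103,103)$, $b=(23,23,503)$ lies in $\mathcal P_3$, although its function $v$ changes sign. So the question of [KSW] has a negative answer.

**Proposition 5.** Let all parameters be positive and $\psi>0$. Then $(a,b)\in\mathcal P_q$ if and only if, for all $\nu,\delta>0$, the quotient
$$\frac{{}_{q+1}F_q(\nu,a+\delta;b+\delta;-x)}{{}_{q+1}F_q(\nu,a;b;-x)}$$
has a nonvanishing denominator and is nonincreasing on $(-1,\infty)$.

Theorem 2 is analogous to the theorem of De Angelis on large powers of polynomials [DA]; see also [BE, MS1]. The idea behind Lemma 6, that a zero-free ridge function is locally almost Gaussian, comes from Michelen and Sahasrabudhe [MS2] and Eremenko and Fryntov [EF]. The version proved here has a scale depending only on a degree, which makes Theorem 1(b) uniform in the parameters.

## 2. Preliminaries and necessity

For a holomorphic function $K$ that is real on the real axis, put
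$$D_K(\sigma,\tau)=K(\sigma)-\Re K(\sigma+i\tau).$$
Let
$$\Phi(s)=\sum_j\big[(s+a_j)\log(s+a_j)-(s+b_j)\log(s+b_j)\big].$$
If $a_1\le\min b_j$, then for $\sigma=\Re s>-a_1$ we have $\Theta=\Im\Phi'$, $D=D_\Phi$, and
$$-\Phi'(s)=\int_0^\infty e^{-sy}\frac{v(y)}y\,dy,\qquad D(\sigma,\tau)=\int_0^\infty e^{-\sigma y}(1-\cos\tau y)\frac{v(y)}{y^2}\,dy.\tag{3}$$
Since $\Theta=\psi/\tau+O(\tau^{-2})$ as $\tau\to\infty$, condition (R) implies $\psi\ge0$.

Let $\kappa$ be a continuous real function on $(0,\infty)$ with $|\kappa(y)|\le Ae^{Ay}$ for some $A$. Define $E_\kappa>0$, up to a constant factor, by
$$-E_\kappa'(s)/E_\kappa(s)=\int_0^\infty e^{-sy}\kappa(y)\,dy.$$
Call $\kappa$ **good** if $E_\kappa$ is CM on some right half-line. It is then CM on $(A,\infty)$, because the abscissa of convergence of the Laplace transform of a positive measure is a singular point. Rescaling $y$ preserves goodness. We use three further facts.

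- **(G1)** If $\kappa$ is good and $\tilde\kappa\ge\kappa$, then $\tilde\kappa$ is good. Indeed, $E_{\tilde\kappa-\kappa}$ is logarithmically CM, hence CM, and products of CM functions are CM.
- **(G2)** A pointwise limit of good functions with a common bound $Ae^{Ay}$ is good, since pointwise limits of CM functions are CM.
- **(G3)** If $\psi>0$, then $(a,b)\in\mathcal P_q$ if and only if $\kappa=v(y)/(1-e^{-y})$ is good. Indeed, $E_\kappa=M$ by Gauss's formula for $\Gamma'/\Gamma$. Now use (1), Bernstein's theorem and uniqueness of the Laplace transform.

In particular, lowering any $a_j$ preserves membership in $\mathcal P_q$.

**Proof of Theorem 1(a).** If $G\ge0$, then (1) gives $M>0$ on $(-a_1,\infty)$. A parameter $b_j<a_1$ would give $M(-b_j)=0$, so $a_1\le\min b_j$. Formula (1) also gives $|M(\sigma+i\tau)|<M(\sigma)$ for $\tau\ne0$. By Raabe's formula
$$\int_0^1\log\Gamma(z+r)\,dr=z\log z-z+\tfrac12\log2\pi,$$
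we obtain
$$D(\sigma,\tau)=\int_0^1\log\frac{M(\sigma+r)}{|M(\sigma+r+i\tau)|}\,dr>0.\qquad\square$$

## 3. A converse to the ridge inequality

In this section $K$ is holomorphic in $\Re s>0$, real on $(0,\infty)$, and satisfies $D_K\ge0$. We assume that $K''$ is a quotient of polynomials of degree at most $n$, where $n\ge1$.

**Lemma 6.** For $\sigma>0$ and $|z|\le\sigma/(40n)$,
$$|K''(\sigma+z)-K''(\sigma)|\le500\,n\,\frac{|z|}\sigma\,K''(\sigma).$$
In particular, $K''>0$ on $(0,\infty)$ unless $K''\equiv0$.

*Proof.* Put $k(z)=K(\sigma+\sigma z)$, $f=k''$ and $S=\max_{|z|\le1/2}|f|$.

*Step 1: $f$ is not too small on the real axis.* Write $f=P/Q$ in lowest terms, and let $x_0$ maximize $|P|$ on $[-\frac1{20},\frac1{20}]$. Bernstein's bound for the growth of a polynomial off an interval gives
$$|P(z)|\le(40|z|+1)^n|P(x_0)|\le21^n|P(x_0)|\qquad(|z|\le\tfrac12).$$
The zeros of $Q$ have modulus at least $1$, so $|Q(x_0)/Q(z)|\le2.1^n$ for these $z$. Hence
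$$|f(x_0)|\ge45^{-n}S.\tag{4}$$

*Step 2: inverting a vertical average.* Put
$$h=\frac1{10n},\quad\lambda=\frac{2\pi}h,\quad \ell(x)=\frac{\pi}{2h\cosh^2(\pi x/h)},\quad Tg(z)=\int_{-1/2}^{1/2}g(z+iht)\,dt.$$
Then $\int_{\mathbb R}\ell=1$ and $|\ell'|\le\lambda\ell$ on $\mathbb R$. Also $|\ell(x+iy)|\le2\ell(x)$ for $|y|\le h/4$.

Let $g$ be holomorphic, with $|g|\le S$, on the rectangle $|\Re\zeta|\le L$, $|\Im\zeta|\le h/2$. We claim that for $|\Re z|\le L-\frac1{10}$ and $|\Im z|\le h/4$,
$$\Big|g(z)-\int_{-L}^L\ell(x-z)\,Tg(x)\,dx\Big|\le4Se^{-\lambda(L-|\Re z|)}.\tag{5}$$
Let $g_1$ be a primitive of $g$. Integration around the rectangle gives
$$g(z)=\frac1{2\pi i}\oint g_1(\zeta)\frac{(\pi/h)^2}{\sinh^2(\pi(\zeta-z)/h)}\,d\zeta.$$
The horizontal sides give the integral in (5). The kernel has an $ih$-periodic primitive, so on the vertical sides we may replace $g_1(\zeta)$ by $g_1(\zeta)-g_1(\pm L)$. This has modulus at most $S|\Im\zeta|$. With $\rho=L-|\Re z|$, the two vertical sides therefore contribute at most $\frac\pi4S/\sinh^2(\lambda\rho/2)$. Since $\lambda\rho\ge2\pi$, this is at most $4Se^{-\lambda\rho}$, proving (5).

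*Step 3: using the ridge inequality.* For real $x$ with $|x|\le2/5$,
$$T^2f(x)=2h^{-2}\big(k(x)-\Re k(x+ih)\big)\ge0.$$
Put $\eta=Se^{-\lambda/5}$. By (5) with $g=Tf$ and $L=2/5$, there is a function $p\ge0$ with $|Tf-p|\le4\eta$ on $[-\frac15,\frac15]$. Let
$$H(z)=\int_{-1/5}^{1/5}\ell(x-z)p(x)\,dx.$$
By (5) with $g=f$ and $L=1/5$,
$$|f(z)-H(z)|\le12\eta e^{\lambda|\Re z|}\qquad(|\Re z|\le\tfrac1{10},\ |\Im z|\le\tfrac h4).\tag{6}$$
Since $p\ge0$ and $|\ell'|\le\lambda\ell$, we have $H(0)\ge e^{-\lambda/20}H(x_0)$. Thus (4) and (6) give
$$H(0)\ge\eta\big((e^{3\pi}/45)^n-12\big)\ge260\eta.$$
Consequently $f(0)\ge0.95H(0)$. For $|z|\le h/4=1/(40n)$ it follows that
$$|f(z)|\le e^{\pi/2}\big(2H(0)+12\eta\big)\le11f(0).$$
The Schwarz lemma now gives $|f(z)-f(0)|\le480n|z|f(0)$. $\square$

**Proposition 7.** Suppose in addition that $K'(\sigma)\to0$ as $\sigma\to\infty$, and that $\sigma^2K''(\sigma)\le W$ for all $\sigma>0$. If $C\ge4\cdot10^6n^2\log(2+W)$, then $s^{-C}e^{K(s)}$ is CM on $(0,\infty)$.

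*Proof.* For real $u$, put
$$F(s)=K(s)-C\log s+us,\qquad g(u)=\frac1{2\pi i}\int_{\Re s=\sigma}e^{F(s)}\,ds.$$
Since $D_K\ge0$, the integral converges absolutely and does not depend on $\sigma>0$. It is real, and it is $O(\sigma^{1-C}e^{K(\sigma)+u\sigma})$. Letting $\sigma\to\infty$ shows that $g(u)=0$ for $u<0$. The same bound justifies Fourier inversion, so
$$s^{-C}e^{K(s)}=\int_0^\infty e^{-su}g(u)\,du.$$
It remains to show that $g(u)>0$ for $u>0$.

By Lemma 6, $K$ is convex on $(0,\infty)$, so $K'\le0$ there. Hence $F'(\sigma)=0$ for some $\sigma>0$. Put
$$f(t)=F(\sigma+i\sigma t)-F(\sigma),\qquad V=\sigma^2K''(\sigma)+C\in[C,C+W].$$
Then $g(u)$ is a positive multiple of $\int_{\mathbb R}e^{f(t)}dt$.

Let $t_0=1/(400n)$. For $|t|\le t_0$, Lemma 6 gives $|f''(t)+V|\le500nV|t|$, and hence
$$|f(t)+Vt^2/2|\le100nV|t|^3\le Vt^2/4.$$
Therefore
$$\int_{|t|\le t_0}|e^{f(t)}-e^{-Vt^2/2}|\,dt\le100nV\int_{\mathbb R}|t|^3e^{-Vt^2/4}dt=\frac{1600n}V.$$
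For all real $t$, both $|e^{f(t)}|$ and $e^{-Vt^2/2}$ are at most $(1+t^2)^{-C/2}$. Moreover,
$$\int_{|t|>t_0}(1+t^2)^{-C/2}dt\le e^{-Ct_0^2/5}\int_{\mathbb R}(1+t^2)^{-C/4}dt\le\frac{4}{\sqrt C\,(2+W)^5}.$$
Combining these estimates,
$$\sqrt V\int_{\mathbb R}e^{f(t)}dt\ge\sqrt{2\pi}-\frac{1600n}{\sqrt C}-\frac{8\sqrt{1+W/C}}{(2+W)^5}>2.5-1-0.4>0.\qquad\square$$

## 4. Proofs of Theorems 1(b) and 2

**Proof of Theorem 1(b).** Translate so that $a_1=0$. All parameters are then nonnegative, and
$$\sigma^2\Phi''(\sigma)=\sum_j\frac{\sigma^2(b_j-a_j)}{(\sigma+a_j)(\sigma+b_j)}\le B.$$
Apply Proposition 7 with $K=\Phi$, $n=2q$, $W=B$ and exponent $C-q$. By (3), the function $v(y)/y+C-q$ is good.

We have $v\ge-q$ and $0<(1-e^{-y})^{-1}-y^{-1}<1$. Hence
$$\frac{v(y)+e^{Cy}-1}{1-e^{-y}}\ge\frac{v(y)}y-q+C.$$
The left side is the function in (G3) for the pair $(a-Ce_1,b)$. It is good by (G1). $\square$

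**Proof of Theorem 2.** The implication $3\Rightarrow2$ is trivial, and $2\Rightarrow1$ follows from Theorem 1(a).

Assume 1, and translate so that $a_1=0$. Suppose that exactly $m$ of the $a_j$ vanish. All other parameters are positive, so
$$\Phi(s)=ms\log s+H(s),$$
with $H$ holomorphic in a half-plane $\Re s>-\gamma$, $\gamma>0$.

Subtract $\varepsilon$ from every nonzero parameter. This replaces $\Phi$ by $\Phi_\varepsilon(s)=ms\log s+H(s-\varepsilon)$. We show that (R) persists for small $\varepsilon>0$. Let $s=\sigma+i\tau$ with $\sigma\ge0$ and $\tau>0$.

*Near zero.* Uniformly for small $\varepsilon$, we have $\Im\Phi_\varepsilon'(s)\ge m\tau/|s|-O(\tau)$. So $D_{\Phi_\varepsilon}>0$ for $|s|\le\rho$, with $\rho>0$ fixed.

*Near infinity.* The Laurent series of $\Phi_\varepsilon'$ has real coefficients and gives
$$\Im\Phi_\varepsilon'(s)=\tau|s|^{-2}\big(\psi-m\varepsilon+O(1/|s|)\big).$$
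So $D_{\Phi_\varepsilon}$ increases with $\tau$ for $|s|\ge R$, with $R$ fixed. It therefore suffices to treat $\rho\le|s|\le R$.

*The remaining compact set.* On $\{\sigma,\tau\ge0,\ \rho\le|s|\le R\}$, the function $D_{\Phi_\varepsilon}/\tau^2$ extends continuously in $(\sigma,\tau,\varepsilon)$. It is enough to show that it is positive when $\varepsilon=0$.

- For $\sigma,\tau>0$ this is the hypothesis.
- For $\tau=0$ its value is $\Phi''(\sigma)/2$, which is positive by Lemma 6.
- For $\sigma=0$, note that $0<D(\sigma,\tau)=D(0,\tau)+m\sigma\log\sigma+O(\sigma)$ as $\sigma\downarrow0$. This forces $D(0,\tau)>0$.

Fix such an $\varepsilon$ and translate back. Then $(a',b)$ satisfies (R), where $a'$ is obtained from $a$ by raising its zero entries to $\varepsilon$. For the pair $(Na',Nb)$, Theorem 1(b) requires a shift of order $\log N$. So for large $N$, lowering its first entry by $N\varepsilon$ gives a pair in $\mathcal P_q$. Lowering the other $m-1$ raised entries gives $(Na,Nb)\in\mathcal P_q$. $\square$

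## 5. Proof of Theorem 4

Translate so that $a_1=0$. The function $\Theta$ is bounded and harmonic in the quadrant $\sigma,\tau>0$. It vanishes on the real side and is nonnegative on the imaginary side. Hence $\Theta\ge0$ in the quadrant, and $\psi\ge0$.

Let $K(s)=\log M(s+\frac12)$ and $\ell(x)=\frac\pi2\cosh^{-2}(\pi x)$. We have
$$-K'(s)=\int_0^\infty\frac{e^{-sy}v(y)}{2\sinh(y/2)}\,dy,\qquad \int_{\mathbb R}e^{-ixy}\ell(x)\,dx=\frac{y}{2\sinh(y/2)}.$$
By (3), $K'(s)=\int_{\mathbb R}\Phi'(s+ix)\ell(x)\,dx$ for $\Re s>0$. Since $\Theta$ is odd in $\tau$,
$$\Im K'(\sigma+i\tau)=\int_0^\infty\Theta(\sigma,t)\big[\ell(t-\tau)-\ell(t+\tau)\big]dt\ge0\qquad(\sigma,\tau>0).$$
By continuity the inequality also holds for $\sigma=0$. Thus $K''\ge0$ on $(0,\infty)$, and $|e^{K(i\tau)}|$ is nonincreasing for $\tau>0$.

We show that $s^{-2}e^{K(s)}$ is CM. Since $e^K$ is bounded in $\Re s\ge0$, this function is the Laplace transform of
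$$g(u)=\frac1{2\pi i}\int_{\Re s=1}e^{F(s)}ds,\qquad F(s)=K(s)-2\log s+us,\quad u>0.$$
The function $F$ has a critical point $\sigma_*>0$ with $F''(\sigma_*)>0$. Also $\Im F'>0$ for $\sigma\ge0$, $\tau>0$.

Follow the path of steepest descent upward from $\sigma_*$. Along it $F$ is real and decreasing. Since $ds=dF/F'$, the ordinate $\tau$ increases as long as the path stays in the quadrant. This part of the path is bounded: as
$$F(s)=us-(\psi+2)\log s+O(1)\qquad(|s|\to\infty),$$
the equation $\Im F=0$ bounds $\tau$, and then $F\le F(\sigma_*)$ bounds $\sigma$. The path meets no further critical point, so it reaches the imaginary axis at some $i\tau_0$ with $\tau_0>0$.

Deform the upper half of the contour into this path followed by the ray from $i\tau_0$ to $i\infty$. Treat the lower half symmetrically. Then
$$\pi g(u)=\int_{\rm path}e^{F}\,d\tau+\Re\int_{\tau_0}^\infty e^{F(i\tau)}\,d\tau.$$
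The first term exceeds $\tau_0e^{F(i\tau_0)}$. The second has modulus at most
$$e^{F(i\tau_0)}\int_{\tau_0}^\infty(\tau_0/\tau)^2d\tau=\tau_0e^{F(i\tau_0)}.$$
So $g>0$, and $M(s)/(s-\frac12)^2$ is CM for $s>\frac12$.

The gamma ratio of $(a-2e_1,b)$ is
$$\frac{M(s)}{(s-1)(s-2)}=\frac{M(s)}{(s-\frac12)^2}\cdot\frac{s-\frac12}{s-1}\cdot\frac{s-\frac12}{s-2}.$$
Each factor is CM for $s>2$. This proves the first assertion.

*The case $q=3$.* Let $a_1=0<\min b_j$ and $\psi>0$. Write $A_k$ and $B_k$ for the elementary symmetric functions of $a$ and $b$. Then
$$\Im\prod_j(a_j+i\tau)(b_j-i\tau)=\tau\big[\psi\tau^4-(A_2B_1+B_3-A_1B_2)\tau^2+A_2B_3\big].$$
This has the sign of $\sin\Theta(0,\tau)$, and $\Theta(0,0+)>0$. So the hypothesis of the theorem holds whenever
$$A_2B_1+B_3-A_1B_2<2\sqrt{\psi A_2B_3}.$$
For $a=(0,5,5)$ and $b=(1,1,25)$ this reads $190<50\sqrt{17}$, which is true. Multiply this pair by $20$, lower $a_1$ by $2$, and translate by $3$. The result is the pair in the theorem. For that pair, at the point where $e^{-20y}=2/3$,
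$$e^{3y}v(y)=(3/2)^{1/10}+2(2/3)^5-4/3-(2/3)^{25}<-0.02.\qquad\square$$

## 6. The logarithm is necessary

We construct a ridge function with a second peak that is as high as the main peak, but flatter.

**Lemma 8.** There are $\delta\in(0,1)$, $T>2$ and a finite sum
$$K(s)=-\sum_jc_j\log(s+\gamma_j),\qquad c_j\in\mathbb R,\quad\sum_j c_j=0,\quad\gamma_j\ge1,\tag{7}$$
with the following properties:

- $D_K\ge0$ for $\sigma\ge-\delta$;
- $D_K(0,\tau)\gtrsim\tau^2$ for $|\tau|\le1$;
- $D_K(0,\tau)=O((\tau-T)^4)$ as $\tau\to T$.

*Proof. Step 1: a local model.* Put $w=1/(1+s)$ and
$$k_0(s)=\frac{4/5}{1+s/2}+\frac{1/5}{1+3s}=1-s+2s^2+\cdots,$$
$$k_1(s)=2w^2-w^3=1-s+2s^3-5s^4+\cdots.$$
Let $\Delta(\sigma,y)=k_0(\sigma)-\Re k_1(\sigma+iy)$. Near the origin,
$$\Delta=2\sigma^2+6\sigma y^2+5y^4+o(\sigma^2+y^4),$$
and the quadratic form in $(\sigma,y^2)$ is positive definite.

Write $x=1+\sigma$ and $\xi=x^2/(x^2+y^2)$. For $\sigma\ge0$, Jensen's inequality gives $k_0(\sigma)\ge1/x$, so
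$$\Delta\ge\frac1x-\Re k_1(\sigma+iy)=\frac{(x-\xi)(x+3\xi-4\xi^2)}{x^3}.$$
This is positive unless $\sigma=y=0$. Also $\Delta\to k_0(\sigma)>0$ as $|y|\to\infty$. By compactness there is $\delta\in(0,\frac18)$ such that $\Delta\gtrsim\sigma^2+y^4$ on each bounded subset of $\{\sigma\ge-\delta\}$.

*Step 2: placing the second peak at $iT$.* For large $T$ put
$$K_T(s)=k_0(s)+k(s-iT)+\bar k(s+iT),\qquad k=k_1+\sum_{j=2}^5\varepsilon_jw^j,$$
where $\bar k$ has the conjugate coefficients. Choose $\varepsilon_j\in\mathbb C$ so that
$$K_T(iT+z)=K_T(0)+K_T'(0)z+2z^3+O(z^4).\tag{8}$$
The cubic Taylor polynomials of $w^2,\dots,w^5$ at $0$ are linearly independent. So (8) is a real-linear system whose matrix is within $O(1/T)$ of a fixed invertible one, and whose right side is $O(1/T)$. It has a solution with $\varepsilon_j=O(1/T)$.

Put $m(\sigma,\tau)=\min(\tau^2/x^3,1/x)$. We claim that for large $T$,
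$$D_{K_T}\gtrsim\omega:=m(\sigma,\tau)\min\big(1,\ \sigma^2+(\tau-T)^4\big)\qquad(\sigma\ge-\delta,\ \tau\ge0).\tag{9}$$
Direct calculation gives $D_{k_0}\gtrsim m$. For any $E$ that is real on the real axis,
$$|D_E(\sigma,\tau)|\le\min\big(2\sup|E|,\ \tfrac12\tau^2\sup|E''|\big),\tag{10}$$
with suprema over the segment from $\sigma$ to $\sigma+i\tau$. So the last two terms of $K_T$ contribute $O(m/x)$, uniformly in $T$. This proves (9) for $\sigma\ge\sigma_0$, with $\sigma_0$ fixed.

For $-\delta\le\sigma\le\sigma_0$, fix a large $\rho$ and let $T\to\infty$. There are three cases.

- If $\tau\ge\rho$ and $|\tau-T|\ge\rho$, then $D_{K_T}\ge k_0(\sigma_0)-O(1/\rho)-o(1)$.
- If $\tau\le\rho$, then $D_{K_T}=D_{k_0}+o(1)\tau^2$, by (10).
- Let $y=\tau-T$ satisfy $|y|\le\rho$. Put $z=\sigma+iy$ and $\Lambda(z)=K_T(0)+K_T'(0)z-(1-z)$. Then $K_T(\sigma)=k_0(\sigma)+\Lambda(\sigma)+o(1)\sigma^2$. By (8), $K_T(iT+z)=k_1(z)+\Lambda(z)+o(1)|z|^4$. Hence $D_{K_T}=\Delta(\sigma,y)+o(1)(\sigma^2+y^4)$.

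This proves (9). Fix such a $T$.

*Step 3: moving the singularities to the real axis.* Use the norm $\|E\|=\sup_{\Re s>-1/4}|(1+s)E(s)|$. In the variable $w$, this half-plane is a disc, and $(1+s)K_T$ is holomorphic near its closure. So $K_T$ is a norm limit of real combinations of $w,w^2,\dots$. Each $w^j$ is a norm limit of multiples of $j$-th forward differences of $\log(s+\gamma)$ at $\gamma=1$. Thus $K_T$ lies in the closure of the linear space of sums (7).

We can choose the approximating sum $K$ so that $E=K-K_T$ has arbitrarily small norm and also satisfies
$$E(0)=E'(0)=0,\qquad E^{(j)}(iT)=0\quad(0\le j\le3).$$
Indeed, these finitely many continuous functionals map the space (7) onto a finite-dimensional, hence closed, subspace. A linear right inverse on that subspace supplies a small correction.

Cauchy's estimates, (10) and these vanishing conditions give $|D_E|\lesssim\|E\|\omega$. Hence $K$ satisfies (8) and (9), which imply the lemma. $\square$

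**Proof of Theorem 1(c).** Index the sum (7) by $j=2,\dots,q_0$. For large $N$, put $L=N^2$ and
$$a_1=L\delta,\quad b_1=L\delta+1,\qquad b_j=L\gamma_j,\quad a_j=b_j-Nc_j\quad(j\ge2).$$
Then $\psi=1$ and $B\asymp N$. Since $e^x-1\ge x$, we have $v(y)\ge Ny\sum_j c_je^{-L\gamma_jy}$. By (3),
$$D(L\sigma,L\tau)\ge ND_K(\sigma,\tau)\ge0\qquad(\sigma>-\delta).$$
So (R) holds.

Suppose that $(a-Ce_1,b)\in\mathcal P_{q_0}$ with $0\le C\le\log N$, and let $\tilde M$ be its gamma ratio. By (1), $\varphi(\tau)=\tilde M(iL\tau)/\tilde M(0)$ is a characteristic function. Stirling's formula gives $\Gamma(z+h)/\Gamma(z)=z^he^{O(1)}$ when $\Re z\ge\delta L$ and $h=O(\sqrt L)$. So for bounded $\tau$,
$$|\varphi(\tau)|^2\asymp e^{-2ND_K(0,\tau)}(1+\tau^2/\delta^2)^{-C-1}.$$

We now use Wiener's majorant argument. The function $|\varphi|^2$ is a characteristic function, and $(1-|\tau|)_+$ has a nonnegative Fourier transform. Hence
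$$\int|\varphi(\tau)|^2(1-|\tau-T|)_+\,d\tau\le\int|\varphi(\tau)|^2(1-|\tau|)_+\,d\tau.$$
By Lemma 8, the right side is $O(N^{-1/2})$. The left side is at least a constant times $A^{-C}N^{-1/4}$, where $A=1+(T+1)^2/\delta^2$. Therefore
$$C\ge\frac{\log N}{4\log A}-O(1).$$
This proves the assertion for $q_0$. For larger $q$, append equal large entries to $a$ and $b$. $\square$

## 7. Proof of Theorem 3

Appending equal entries shows that $\mathcal P_3$ is definable from $\mathcal P_q$. So suppose that $\mathcal P_3$ is definable in an o-minimal structure. We construct a definable subset of $[2,\infty)$ which is unbounded and has unbounded complement. This is a contradiction.

**Step 1: a definable two-parameter family.** Let $c,\gamma\in\mathbb R^3$ with $\sum c_j>0$. For $L>0$, put $b_j=L\gamma_j$ if $c_j>0$, and $b_j=L\gamma_j+1$ otherwise. Put $a_j=b_j-c_j$.

The function in (G3), evaluated at $y/L$, is $\sum_je^{-\gamma_jy}c_{j,L}(y)$. In the two cases respectively,
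$$c_{j,L}(y)=\frac{e^{c_jy/L}-1}{1-e^{-y/L}}\qquad\text{or}\qquad c_{j,L}(y)=\frac{e^{c_jy/L}-1}{e^{y/L}-1}.$$
In both cases $c_{j,L}\ge c_j$, and $c_{j,L}\to c_j$ as $L\to\infty$. By (G1)–(G3), the function $\sum c_je^{-\gamma_jy}$ is good if and only if these pairs lie in $\mathcal P_3$ for all $L>0$. So its goodness is a definable condition on $(c,\gamma)$.

Now let $\kappa(y)=N(1-\beta y+y^2)$ with $N\ge2$. Then $\kappa$ is good if and only if, for every $\delta>0$, there is $\varepsilon\in(0,\delta)$ such that
$$\delta+\kappa\big((e^{\varepsilon y}-1)/\varepsilon\big)$$
is good. One direction is (G2). For the other, $\kappa$ is eventually increasing, so the displayed function dominates $\kappa$ for small $\varepsilon$, and (G1) applies.

The displayed function is a sum of three exponentials of the kind just considered. Hence
$$\mathcal S=\big\{(N,\beta):\ N\ge2,\ \ s^{-N}\exp\big(N(s^{-2}-\beta s^{-1})\big)\text{ is CM}\big\}$$
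is definable.

**Step 2: the critical value of $\beta$.** Let $K(s)=-\log s-\beta/s+1/s^2$. Write
$$s=\sigma(1+it),\qquad r=\frac1\sigma,\qquad\xi=\frac1{1+t^2},\qquad\chi(\xi)=-\frac{(1+2\xi)\log\xi}{2(1-\xi)},$$
with $\chi(1)=3/2$. Then
$$\frac{D_K}{1-\xi}=(1+2\xi)\Big(r-\frac{\beta}{2(1+2\xi)}\Big)^2+\frac{\chi(\xi)-\beta^2/4}{1+2\xi}.\tag{11}$$
The function
$$2(1-\xi)^2\chi'(\xi)=-3\log\xi-\xi^{-1}-1+2\xi$$
tends to $-\infty$ at $0$, vanishes at $1$, and has derivative $(1-\xi)(1-2\xi)/\xi^2$. So $\chi$ has a unique minimum on $(0,1]$, at some $\xi_0\in(0,\frac12)$, and $\chi''(\xi_0)>0$.

From now on take $\beta=\beta_0:=2\sqrt{\chi(\xi_0)}$ in $K$. Letting $t\to0$ in (11) shows that $K''>0$ on $(0,\infty)$. Also by (11), $D_K\ge0$, and in the open quadrant $D_K$ has exactly one zero $s_0=\sigma_0+i\tau_0$. Its Hessian there is positive definite. The gradient and Hessian conditions give
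$$K'(s_0)=K'(\sigma_0)=:-u_0,\qquad\Re\frac1{K''(s_0)}>\frac1{K''(\sigma_0)}>0.\tag{12}$$
At $s_0$ we have $\beta_0=2r(1+2\xi_0)$, and $\chi'(\xi_0)=0$ gives $r^2=1/(6\xi_0)$. With $t=\tau_0/\sigma_0$, substitution yields
$$\theta:=\Im\big(K(s_0)+u_0s_0\big)=t-\arctan t-\frac{t^3}{3(1+t^2)}>0.\tag{13}$$
The inequality follows from $t-\arctan t=\int_0^tx^2(1+x^2)^{-1}dx$.

Let $\lambda$ range over a bounded set. The point $(N,\beta_0+\lambda/N)$ lies in $\mathcal S$ if and only if
$$g(u)=\frac1{2\pi i}\int_{\Re s=\sigma}e^{N(K(s)+us)-\lambda/s}\,ds\ge0\quad\text{for all }u>0.$$
Let $\sigma(u)$ be the positive solution of $K'(\sigma)=-u$.

**Step 3: away from $u_0$.** Outside any fixed neighbourhood of $u_0$, we have $g>0$ for all large $N$.

To see this, integrate along $s=\sigma(u)(1+it)$. Here $r$ stays away from $1/\sigma_0$, so (11) gives, uniformly,
$$D_K\gtrsim\log(1+t^2)+\frac{r^2t^2}{1+t^2},\qquad\sigma^2K''(\sigma)\asymp1+r^2.$$
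Put $V=N(1+r^2)$ and $t=x/\sqrt V$, and divide the integrand by its value at $t=0$. For bounded $x$ the result is
$$\exp\Big(-\frac{\sigma^2K''(\sigma)}{2(1+r^2)}x^2+O(N^{-1/2})\Big).$$
For $|t|\le1$ it is dominated by $e^{-cx^2+|\lambda x|}$, with $c>0$ fixed. The range $|t|\ge1$ contributes an amount exponentially small in $V$. So the integral is uniformly asymptotic to a positive Gaussian integral.

**Step 4: near $u_0$.** Let $s(u)$ be the solution of $K'(s)=-u$ near $s_0$, and put
$$\Omega(u)=K(s(u))+us(u)-K(\sigma(u))-u\sigma(u).$$
Then $\Omega'(u)=s(u)-\sigma(u)$. By (12) and (13),
$$\Omega(u_0)=i\theta,\qquad\Omega'(u_0)=i\tau_0,\qquad\Re\Omega''(u_0)=-2p\quad\text{with }p>0.$$

On the line $\Re s=\sigma_0$, the function $\Re K$ attains its maximum exactly at $\sigma_0$, $s_0$ and $\bar s_0$. All three maxima are nondegenerate. For $u$ in a small fixed neighbourhood of $u_0$, deform this line slightly so that it passes through $\sigma(u)$, $s(u)$ and $\overline{s(u)}$. The saddle-point expansion gives, uniformly,
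$$g(u)=g_0\big(1+\Re Z+O(N^{-2})\big),\qquad\log Z=N\Omega(u)+A_0(u,\lambda)+\frac{A_1(u,\lambda)}N.$$
Here $g_0>0$ is the contribution of the real saddle, $A_0$ and $A_1$ are smooth, and
$$A_0(u,\lambda)=A_0(u,0)+\lambda\big(1/\sigma(u)-1/s(u)\big).$$

Since $\Re(1/\sigma_0-1/s_0)>0$, we can choose $\lambda_0$ so that $A_0(u_0,\lambda_0)=i\alpha$ is purely imaginary. Put $\lambda=\lambda_0+\mu/N$ and $u=u_0+x/N$. For bounded $x$, Taylor's formula gives
$$N\log|Z|=\eta-p(x-x_*)^2+O(1/N),\qquad\arg Z=N\theta+\tau_0x+\alpha+O(1/N).$$
Here $x_*$ is a constant and $\eta$ is a nonconstant affine function of $\mu$. Fix $\mu$ so that $\eta=p/(2\tau_0^2)$.

If the neighbourhood of $u_0$ is small enough, then throughout it
$$N\log|Z|\le-px^2/2+O(1+|x|).$$
Together, these estimates give $|Z|\le e^{-\eta/(2N)}$ whenever $|x-x_*|\ge1/\tau_0$ and $N$ is large. So $g>0$ at those points. Now consider two kinds of large $N$.

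- If $N\theta+\tau_0x_*+\alpha\equiv0\pmod{2\pi}$, then $\Re Z>0$ for $|x-x_*|\le1/\tau_0$. With Step 3, $g>0$ on all of $(0,\infty)$.
- If $N\theta+\tau_0x_*+\alpha\equiv\pi\pmod{2\pi}$, then at $x=x_*$ we have $g/g_0=-\eta/N+O(N^{-2})<0$.

Since $\theta\ne0$, both kinds occur for arbitrarily large real $N$. The definable set
$$\{N\ge2:\ (N,\ \beta_0+\lambda_0/N+\mu/N^2)\in\mathcal S\}$$
and its complement in $[2,\infty)$ are therefore both unbounded. $\square$

## 8. Proof of Proposition 5

If $G\ge0$, the argument of [KS] applies. By (2), the quotient is a positive constant times the mean of $t^\delta$ under the probability measure proportional to $(1+tx)^{-\nu}G(t)\,dt/t$. The derivative of this mean in $x$ is
$$-\nu\operatorname{Cov}\big(t^\delta,\ t/(1+tx)\big),$$
which is nonpositive by Chebyshev's inequality.

For the converse, note first that $M$ has a pole. Otherwise, counting poles and zeros in each class modulo $1$ would match the $a_j$ with the $b_j$ so that every difference $a_j-b_j$ is a nonnegative integer. This contradicts $\psi>0$.

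Let $-\rho<0$ be the rightmost pole of $M$, and take $\nu>\rho$. Shift the contour to the left in the Mellin–Barnes formula
$${}_{q+1}F_q(\nu,a+\delta;b+\delta;-x)=\frac1{2\pi i\,\Gamma(\nu)M(\delta)}\int\Gamma(-s)\Gamma(\nu+s)M(s+\delta)x^s\,ds.$$
As $x\to\infty$, the denominator of the quotient is asymptotic to a nonzero multiple of $x^{-\rho}(\log x)^k$ for some $k\ge0$. The numerator is $o(x^{-\rho})$. So the quotient decreases to $0$, and is therefore nonnegative. The denominator is positive, since it does not vanish and equals $1$ at $x=0$. Hence the numerator is nonnegative.

Take $\delta=n$, replace $x$ by $x/\nu$, and let $\nu\to\infty$. This gives
$${}_qF_q(a+n;b+n;-x)\ge0\qquad(x>0,\ n=0,1,2,\dots).$$
Thus ${}_qF_q(a;b;-x)$ is CM. Its Bernstein measure has the bounded moments $M(n)/M(0)$, so it is supported in $[0,1]$. By (1) and the Weierstrass approximation theorem, this measure equals $G(t)\,dt/(tM(0))$. Hence $G\ge0$. $\square$

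## References

[A] H. Alzer, On some inequalities for the gamma and psi functions, *Math. Comp.* 66 (1997), 373–389.

[BE] W. Bergweiler and A. Eremenko, Distribution of zeros of polynomials with positive coefficients, *Ann. Acad. Sci. Fenn. Math.* 40 (2015), 375–383.

[CL] J.-F. Chamayou and G. Letac, Additive properties of the Dufresne laws and their multivariate extension, *J. Theoret. Probab.* 12 (1999), 1045–1066.

[D] D. Dufresne, G distributions and the beta-gamma algebra, *Electron. J. Probab.* 15 (2010), 2163–2199.

[DA] V. De Angelis, Asymptotic expansions and positivity of coefficients for large powers of analytic functions, *Int. J. Math. Math. Sci.* (2003), 1003–1025.

[DS] L. van den Dries and P. Speissegger, The field of reals with multisummable series and the exponential function, *Proc. London Math. Soc.* 81 (2000), 513–565.

[EF] A. Eremenko and A. Fryntov, Stability in the Marcinkiewicz theorem, *J. Math. Phys. Anal. Geom.* 17 (2021).

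[GI] A. Z. Grinshpan and M. E. H. Ismail, Completely monotonic functions involving the gamma and q-gamma functions, *Proc. Amer. Math. Soc.* 134 (2006), 1153–1160.

[J] S. Janson, Moments of Gamma type and the Brownian supremum process area, *Probab. Surv.* 7 (2010), 1–52.

[KP1] D. Karp and E. Prilepkina, Hypergeometric functions as generalized Stieltjes transforms, arXiv:1112.5769.

[KP2] D. Karp and E. Prilepkina, Completely monotonic gamma ratio and infinitely divisible H-function of Fox, arXiv:1501.05388.

[KS] D. Karp and S. M. Sitnik, Inequalities and monotonicity of ratios for generalized hypergeometric function, *J. Approx. Theory* 161 (2009), 337–352.

[KSW] T. Kadankova, T. Simon and M. Wang, On some new moments of Gamma type, arXiv:1908.03428.

[MS1] M. Michelen and J. Sahasrabudhe, A characterization of polynomials whose high powers have non-negative coefficients, arXiv:1910.06890.

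[MS2] M. Michelen and J. Sahasrabudhe, Central limit theorems and the geometry of polynomials, arXiv:1908.09020.
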